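# A short proof of the waist inequality for Urysohn 1-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a piecewise linear map to an $m$-dimensional polyhedron, with fibers of first Betti number at most $\beta$. Balitskiy and Berdnikov proved that some fiber has Urysohn 1-width at least $\mathrm{UW}_{m+1}(X)/(2\beta m+m^2+m+1)$. We give a short proof in which one explicit function $X\to[0,1]$ replaces their parametric interpolation of foliations. The proof lowers the denominator to $(m+1)(\beta+1)$ and applies to continuous maps of compact metric spaces with locally path-connected fibers. The new constant is sharp for $m=1$, $\beta=0$.

## 1. Introduction

The *Urysohn $n$-width* $\mathrm{UW}_n(X)$ of a compact metric space is defined by the following condition: $\mathrm{UW}_n(X)<w$ if and only if $X$ has a finite open cover of multiplicity at most $n+1$ by sets of diameter $<w$. Equivalently, it is the infimum, over maps from $X$ to $n$-dimensional complexes, of the largest diameter of a fiber. Subsets carry the restricted metric, all maps are continuous, and $\dim$ is covering dimension.

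Write $b_1(F)$ for the first rational Betti number of a space $F$. Write $b_1'(F)\le b_1(F)$ for the largest dimension of a subspace of $H^1(F;\mathbb Q)$ on which the cup product vanishes.

### Known results

Let $f\colon X\to Y$ be a map with $\dim Y\le m$. Gromov [6, Corollary H$_1'$] showed that some fiber has $d$-width at least $\mathrm{UW}_{(m+1)(d+1)-1}(X)$. For $d=1$ this index is $2m+1$, and in general it cannot be lowered ([6, Example H$_1''$], [1, Theorem 2.2]). The main theorem of Balitskiy and Berdnikov lowers it to $m+1$ when the topology of the fibers is bounded.

**Theorem A** ([1, Theorem 3.16, with the constant of Lemma 3.17]; see also [2]). *Let $X$ be a finite polyhedron with any metric inducing its topology, and let $f\colon X\to Y$ be a piecewise linear (PL) map to an $m$-dimensional polyhedron. If $b_1(F)\le\beta$ for every fiber $F$, then some fiber satisfies*
$$\mathrm{UW}_1(F)\ \ge\ \frac{\mathrm{UW}_{m+1}(X)}{2\beta m+m^2+m+1}.$$

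They also indicate how to replace $b_1$ by $b_1'$ [1, Remarks 3.2 and 3.18]. I know of no other proof and no better constant in the literature.

### The new result

**Theorem B.** *Let $f\colon X\to Y$ be a map of compact metric spaces with $\dim Y\le m$. Suppose that every fiber $F$ is locally path-connected and satisfies $b_1'(F)\le\beta$ and $\mathrm{UW}_1(F)<w$. Then*
$$\mathrm{UW}_{m+1}(X)<(m+1)(\beta+1)\,w .$$

This contains Theorem A, including its $b_1'$ form. Indeed, the fibers of a PL map are polyhedra, hence locally path-connected. For $w=\mathrm{UW}_{m+1}(X)/\big((m+1)(\beta+1)\big)$ the conclusion of Theorem B fails, so some fiber has $\mathrm{UW}_1(F)\ge w$. When $m\ge1$, this denominator is smaller than that of Theorem A by $m^2+\beta(m-1)>0$. When $m=0$, Theorem A is trivial, since $X$ is then a finite disjoint union of open fibers.

In particular, the unit cube $[0,1]^{m+2}$ has $(m+1)$-width at least $1$ by Lebesgue's covering theorem. So for this cube some fiber has 1-width at least $1/\big((m+1)(\beta+1)\big)$.

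### What is simpler, and what is borrowed

The proof in [1] trivializes $f$ over open simplices and maps fibers to graphs by PL maps with connected leaves. It interpolates between such maps by a quotient construction, makes the interpolation parametric, and assembles an $(m+1)$-complex by induction on the skeleta of $Y$. This gives the denominator $2(\beta+2)^m-1$. A further argument, rerouting paths inside merged leaves, gives the polynomial one.

None of these steps is needed here. Our target is the product $Y\times[0,1]$, and our map is $(f,h)$, where $h$ is given by formula (1) below. That formula is the new idea.

The three supporting lemmas are elementary and are proved in full. Lemma 1 is a graph version of the count used in [1, Lemmas 3.11 and 3.12], where graphs are also swept out by distance balls. Estimating width by components of distance spheres goes back to Gromov [5, Appendix 1]. Lemma 2 rests on the classical fact that the map to the nerve of a path-connected cover is onto on $H_1$; see for example [3]. Lemma 3 is essentially the case $d=0$ of Gromov's inequality above.

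## 2. Three lemmas

**Lemma 1.** *Let $G$ be a finite connected graph with unit edges, and let $r$ be the distance from a fixed vertex. If $C\subset G$ is connected and $r\ge t$ on $C$, then $r=t$ at no more than $b_1(G)+1$ points of $C$.*

*Proof.* We may assume that $C$ meets $\{r=t\}$. This level set has at most two points on each edge, so we may subdivide $G$, keeping the metric, to make these points vertices.

The ball $B=\{r\le t\}$ is now a connected subgraph, and so is the component $C'$ of $\{r\ge t\}$ that contains $C$. They share no edge. Let $k$ be the number of vertices they share. Since $b_1=\#\text{edges}-\#\text{vertices}+1$ for connected graphs,
$$b_1(G)\ \ge\ b_1(B\cup C')\ =\ b_1(B)+b_1(C')+k-1\ \ge\ k-1. \qquad\square$$

**Lemma 2.** *Let $F$ be a nonempty, closed, locally path-connected subset of a compact metric space $X$, with $\mathrm{UW}_1(F)<w$. Then some open neighborhood of $F$ has a map, with all fibers of diameter $<w$, to a finite connected graph $G$ with $b_1(G)\le b_1'(F)$.*

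*Proof.* For some $\varepsilon>0$, the set $F$ has a cover of multiplicity at most 2 by relatively open sets $W_a$ of diameter $<w-2\varepsilon$. Pass to their path components, which are open in $F$, and then to a finite subcover. Thus we may assume that the $W_a$ are path-connected and finite in number. Their nerve $G$ is a finite graph.

With the convention $\operatorname{dist}(x,\varnothing)=\infty$, put
$$U_a=\big\{x\in X:\ \operatorname{dist}(x,F)<\min\big(\varepsilon,\ \operatorname{dist}(x,F\setminus W_a)\big)\big\}.$$
This set is open, and $U_a\cap F=W_a$. If $x\in U_a$, then every point of $F$ nearest to $x$ lies in $W_a$. Hence the $U_a$ have diameter $<w$ and have the same nerve $G$.

Take a partition of unity $(\varphi_a)$ on $U=\bigcup_a U_a$ with $\{\varphi_a>0\}=U_a$. Let $p\colon U\to G$ be the map with barycentric coordinates $\varphi_a$. Each fiber of $p$ lies in some $U_a$, so it has diameter $<w$.

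To bound $b_1(G)$, consider a cycle in $G$ with consecutive vertices $a_j$, $j\in\mathbb Z/k$. Choose $x_j\in W_{a_{j-1}}\cap W_{a_j}$, and join $x_j$ to $x_{j+1}$ by a path in $W_{a_j}$. The point $p(x_j)$ lies in the open edge $a_{j-1}a_j$. The image of the $j$-th path lies in the open star of $a_j$, which is contractible. So $p$ maps the resulting loop in $F$ to a loop homotopic to the given cycle.

Therefore $H_1(F)\to H_1(G)$ is onto, and $H^1(G;\mathbb Q)\to H^1(F;\mathbb Q)$ is injective. The cup product vanishes on the image because $H^2(G;\mathbb Q)=0$. Thus $b_1(G)\le b_1'(F)$. Finally, if $G$ has $c$ components, connect them by $c-1$ new edges. This does not change $b_1(G)$. $\square$

We will twice use the following consequence of compactness: for a map of compact metric spaces, an open set containing the fiber over $z$ contains the preimage of a neighborhood of $z$.

**Lemma 3.** *Let $g\colon X\to Z$ be a map of compact metric spaces with $\dim Z\le n$. If every connected component of every fiber has diameter $<D$, then $\mathrm{UW}_n(X)<D$.*

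*Proof.* In a compact metric space, each component is the intersection of the clopen sets containing it [4, Theorem 6.1.23]. By compactness, each component of $g^{-1}(z)$ therefore lies in a clopen subset of $g^{-1}(z)$ of diameter $<D$. Taking a finite subcover and successive differences, we partition $g^{-1}(z)$ into finitely many compact sets of diameter $<D$.

Thicken these to disjoint open subsets of $X$, still of diameter $<D$. They cover $g^{-1}(O_z)$ for some open $O_z\ni z$. Refine $\{O_z\}$ to a finite open cover of $Z$ of multiplicity at most $n+1$. The preimage of each member splits into finitely many disjoint open sets of diameter $<D$. Together these sets cover $X$ with multiplicity at most $n+1$. $\square$

## 3. Proof of Theorem B

Replace $Y$ by $f(X)$, and apply Lemma 2 to every fiber. Each resulting map is defined on the preimage of a neighborhood of the corresponding point of $Y$. Refining these neighborhoods, we get a finite open cover $\{V_i\}$ of $Y$ of multiplicity at most $m+1$, and maps
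$$p_i\colon f^{-1}(V_i)\to G_i$$
with fibers of diameter $<w$. Here each $G_i$ is a finite connected graph with $b_1(G_i)\le\beta$.

Let $r_i$ be the distance from a fixed vertex of $G_i$, and let $(\lambda_i)$ be a partition of unity subordinate to $\{V_i\}$. Define
$$h(x)=\max_i\ \lambda_i(f(x))\,e^{-r_i(p_i(x))}, \tag{1}$$
where the $i$-th term is taken to be $0$ outside $f^{-1}(V_i)$. Then $h$ is continuous and $0<h\le1$.

Let $K$ be a connected component of the fiber of
$$(f,h)\colon X\to Y\times[0,1]$$
over a point $(y,s)$. The set $I=\{i:\lambda_i(y)>0\}$ has at most $m+1$ elements. For $i\in I$, the map $p_i$ is defined on all of $K$; put $t_i=\log(\lambda_i(y)/s)$. For each $x\in K$, the equation $h(x)=s$ says that
$$r_i(p_i(x))\ge t_i\quad\text{for all } i\in I,\qquad\text{with equality for at least one } i\in I. \tag{2}$$

By the inequalities in (2) and Lemma 1, the connected set $p_i(K)$ contains at most $\beta+1$ points with $r_i=t_i$. By the equality in (2), the preimages of these points, over all $i\in I$, cover $K$. So $K$ is a union of at most $(m+1)(\beta+1)$ closed subsets, each of diameter $<w$.

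Since $K$ is connected, any two of its points are joined by a chain of these subsets, without repetitions, in which consecutive members meet. Hence
$$\operatorname{diam}K<(m+1)(\beta+1)\,w .$$
Finally, $\dim(Y\times[0,1])\le m+1$. This is obvious for polyhedra and is the product inequality for dimension in general [7, Chapter III]. Lemma 3 applied to $(f,h)$ completes the proof. $\blacksquare$

The count takes place in the graphs $G_i$. We never need the fibers of $p_i$, or their intersections with fibers of $f$, to be connected. This is why changes in the topology of the fibers of $f$ require no attention.

## 4. Sharpness for $m=1$, $\beta=0$

This section is not needed for the proof above. When $m=1$ and $\beta=0$, Theorem B replaces the denominator 3 of Theorem A by 2. This is best possible, even in the setting of Theorem A.

**Proposition.** *There are a metric on a tetrahedron $X$, inducing its usual topology, and a linear function $f$ on $X$, such that $\mathrm{UW}_2(X)\ge2$ and every fiber of $f$ has 1-width at most $1$.*

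*Proof.* Let
$$X=\{(x,y,s)\in\mathbb R^3:\ |x|\le 3-s,\ |y|\le 3+s\},\qquad f(x,y,s)=s.$$
Write $\delta(t)=\min(1,|t|)$ and $s_\pm=\max(\pm s,0)$. Define the distance between $(x,y,s)$ and $(x',y',s')$ to be
$$\max\big\{\delta(x-x')+\delta(y-y'),\ \ 4|s-s'|,\ \ |s_+y-s'_+y'|,\ \ |s_-x-s'_-x'|\big\}.$$
This is a maximum of continuous pseudometrics, and it separates points. Since $X$ is compact, it is a metric inducing the usual topology.

On a fiber with $s\ge0$, the level sets of $y$ have diameter at most 1. On a fiber with $s\le0$, the same holds for $x$. So all fibers have 1-width at most 1.

The Knaster–Kuratowski–Mazurkiewicz lemma [8] has the following standard form: a finite open cover of an $n$-simplex in which no member meets all facets has multiplicity at least $n+1$. It thus suffices to show that no set $S\subset X$ of diameter $<2$ meets all four facets.

Suppose that such a set $S$ exists. On $S$, the coordinate $s$ varies by less than $1/2$. If $s\ge1$ somewhere on $S$, then $s>1/2$ on all of $S$. At points of $S$ on the two facets $y=\pm(3+s)$, the values of $s_+y$ then differ by more than 2, which is impossible. The case $s\le-1$ is symmetric.

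So $|s|<1$ on $S$. Then $S$ contains points $P,Q$ with $x(P)>2$ and $x(Q)<-2$. Their distance is less than 2, so $|y(P)-y(Q)|<1$. Reflecting $y$ if necessary, assume $y(P)\le0$, so that $y(Q)<1$. The set $S$ also contains a point $R$ with $y(R)>2$. This point differs from both $P$ and $Q$ by more than 1 in $y$, and from at least one of them by more than 1 in $x$. Its distance to that one is at least 2, a contradiction. $\square$

I make no claim of optimality for other values of $(m,\beta)$.
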